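\documentclass[notitlepage]{scrartcl}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{question}[thm]{Question}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cls}{c_{\mathrm{LS}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\whp}{\textbf{whp}}

\title{Distances in the Giant Under Supercritical Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distances in the giant component of bond percolation on a $d$-regular $n$-vertex graph whose small sets expand. Suppose first that the host is vertex-transitive, that sets of size up to $n^\alpha$ expand, and that $d$ is at most a small power of $n$. We prove that all distances in the giant typically agree, up to a constant factor and an additive $O(\log n)$, with an explicit metric defined by the random walk on the host. This determines the order of the diameter and settles, for such hosts, two questions of Diskin, Kang, Krivelevich and Markbreit. For hosts with no symmetry, we bound the diameter in terms of the spectral profile, which gives general sufficient conditions for both questions. As consequences, we find the order of the diameter for products of bounded regular graphs, for the permutahedron, and for transitive graphs of logarithmic girth. The argument also gives a short proof of the recent linear bound for the hypercube.
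\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

For a host graph $G$ and $p\in[0,1]$, let $G_p$ be the random subgraph that keeps each edge independently with probability $p$, and let $L_1$ be its largest component. For many $d$-regular hosts on $n$ vertices, $L_1$ has linear size \whp\footnote{With probability tending to one as $n\to\infty$.} once $p$ passes $1/d$. The most basic question about its geometry is how far apart its vertices are. The known answers use different methods for different hosts.

\paragraph{Complete and pseudo-random graphs.} The giant of the binomial random graph has diameter $\Theta(\log n)$ \cite{CL,RW}. The same holds when the host is a good spectral expander \cite{DK}.

\paragraph{Lattices.} Antal and Pisztora \cite{AP} proved that distances in the infinite cluster of $\mathbb Z^d$ are comparable to those of the lattice. Gorski and Procaccia \cite{GP} extended this to transitive graphs of polynomial growth. These theorems concern one fixed infinite graph, and their constants depend on it.

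\paragraph{High-dimensional graphs.} In 1994, Bollob\'as, Kohayakawa and \L uczak \cite{BKL} asked for the diameter of the giant in the hypercube $Q^d$. After the bounds $O(d^3)$ \cite{EKK} and $O(d\log^2d)$ \cite{DEKK}, the answer $\Theta(d)$ was obtained by Anastos, Diskin, Lichev and Zhukovskii \cite{ADLZ}, whose proof builds paths inside subcubes. For general products of bounded regular graphs, the best bound I am aware of is $O(d\log^2 d)$ \cite{DEKK}. For the permutahedron, the phase transition was located by Collares, Doolittle and Erde \cite{CDE}.

\medskip
Diskin, Kang, Krivelevich and Markbreit \cite{DKKM} recently looked for a theory based only on expansion.

\begin{thm}[Theorem 4 and Corollary 5 of \cite{DKKM}]\label{old}
Fix $a,c_1,c_2,c_3>0$, a small $\epsilon>0$ and a large $C$. Let $d\ge\log^a n$ and $p=(1+\epsilon)/d$, and let $G$ be a $d$-regular $n$-vertex graph such that
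\begin{enumerate}[(P1)]
\item $e(U,U^c)\ge c_1|U|$ whenever $|U|\le n/2$;
\item $|N(U)|\ge c_3d|U|$ whenever $|U|\le c_2\log n$;
\item $e(U,U^c)\ge(1-\epsilon^3)d|U|$ whenever $|U|\le Cd\log n$.
\end{enumerate}
Then \whp\ $\diam(L_1)=O(d\log n)$. For some such hosts, \whp\ $\diam(L_1)=\Omega(\min\{d,n/(d\log n)\})$.
\end{thm}

They ask under which conditions the diameter is $O(d+\log n)$, and under which it is $\Theta(\log n)$ \cite[Questions 10.1 and 10.2]{DKKM}. Iterating an expansion estimate for the giant is not enough to answer this. Even in $Q^d_p$, the best possible expansion factor $\log(n/|S|)/d$ leads only to $O(d\log d)$. We instead compare the giant with the random walk on the host.

\subsection{Main Results}

Fix $\epsilon\in(0,1)$ and $b\ge2$. Throughout, $G=(V,E)$ is a connected $d$-regular graph on $n$ vertices, with $d\ge3$, and $p\in(0,1]$ satisfies $pd\le b$. The degree may be bounded or may grow with $n$. We use one expansion assumption.
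\begin{enumerate}
\item[(A)] We say that $\SC(k)$ holds if $p\,\big(e(U,U^c)+|U|\big)\ge(1+\epsilon)|U|$ for every $U\subseteq V$ with $|U|\le k$.
\end{enumerate}
This is a small-set form of the supercriticality condition of Benjamini and Schramm \cite{BS}. In the setting of Theorem~\ref{old}, it follows from the inequality in (P3) for sets of size up to $k$, after halving $\epsilon$. Below, $K=K(\epsilon,b)$ is a sufficiently large constant. We say that $G_p$ has a \emph{unique giant} if $L_1$ has $\Omega(n)$ vertices and every other component has $O(\log n)$.

Let $P$ be the transition matrix of the lazy simple random walk on $G$, which stays put with probability $1/2$. Define the \emph{walk metric} and the \emph{walk diameter} by
\[
\rho(x,y)=\min_{t\ge0}\Big\{t+\log\frac1{P^t(x,y)}\Big\},\qquad \tau(G)=\max_{x,y\in V}\rho(x,y).
\]
This is a variant of the Green metric of Blach\`ere and Brofferio \cite{BB}. It satisfies $\dist_G\le\rho\le\log(2ed)\dist_G$, so for bounded $d$ it is comparable to the graph distance. Our first result says that $\rho$ describes the geometry of the giant.

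\begin{theorem}\label{qi}
Fix $\alpha>0$. Let $G$ be vertex-transitive with $d\le n^{\alpha/K}$, and assume $\SC(n^\alpha)$. There is $C=C(\epsilon,b,\alpha)$ such that \whp\ $G_p$ has a unique giant, and all $x,y\in V(L_1)$ satisfy
\[
C^{-1}\rho(x,y)-C\log n\le\dist_{G_p}(x,y)\le C\rho(x,y)+C\log n .
\]
Moreover, \whp\ $\diam(L_1)=\Theta(\tau(G))$.
\end{theorem}

No expansion of large sets is assumed. For these hosts, both questions of \cite{DKKM} have an exact answer. The diameter is $O(d+\log n)$ if and only if $\tau(G)=O(d+\log n)$. It is $\Theta(\log n)$ if and only if the walk can go from any vertex to any other in $O(\log n)$ steps with probability $n^{-O(1)}$.

The second result needs much less expansion. For transitive $G$, let $\tau(v)$ be the least radius of a $\rho$-ball with at least $\min\{v,n\}$ vertices. Thus $\tau(n)=\tau(G)$.

\begin{theorem}\label{sum}
Let $G$ be vertex-transitive and assume $\SC(k)$ for some $k\ge(d\,\tau(G))^K$. Then \whp\ $G_p$ has a unique giant, $\diam(L_1)=\Omega(\tau(G))$, and
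\[
\diam(L_1)=O\bigg(\sum_{j=1}^{\lceil\log n/\log k\rceil}\tau(k^j)\bigg).
\]
\end{theorem}

We now drop the symmetry. For $\emptyset\ne U\subsetneq V$, let $P_U$ be the restriction of $P$ to $U\times U$, and let $1-\lambda(U)$ be its largest eigenvalue. The \emph{spectral profile} of $G$ is $\Lambda(v)=\min\{\lambda(U):1\le|U|\le v\}$; compare \cite{GMT}. Put
\[
\cI(G)=\sum_{j=1}^{\lfloor\log_2n\rfloor}\frac1{\sqrt{\Lambda(2^{-j}n)}} .
\]

\begin{theorem}\label{spec}
Assume $\SC\big((d\,\cI(G))^K\big)$. Then \whp\ $G_p$ has a unique giant, $\diam(L_1)=\Omega(\tau(G))$, and
\[
\diam(L_1)=O\big(\cI(G)+\log d\log\log d\big).
\]
\end{theorem}

Since $\cI(G)\ge\log n$, the second term can be dropped when $d\le n^{1/\log\log n}$. If $\cls$ is the log-Sobolev constant of $P$, then $\cI(G)=O(\sqrt{\log n/\cls})$; see \eqref{lsi}. Under (P1), Cheeger's inequality gives $\cI(G)=O(d\log n)$. Hence we obtain the following answer to the two questions for general hosts.

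\begin{corollary}\label{questions}
Assume (P1) and $\SC((d\log n)^{3K})$. Then \whp:
\begin{enumerate}[(1)]
\item if $\cls=\Omega\big(\log n/(d+\log n)^2\big)$, then $\diam(L_1)=O(d+\log n)$;
\item if $\cls=\Omega(1/\log n)$ and $d\le n^{1/\log\log n}$, then $\diam(L_1)=\Theta(\log n)$.
\end{enumerate}
\end{corollary}

\paragraph{Proof strategy.} We expose the edges in two rounds, following Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. The first round produces pieces with at least $\sqrt k$ vertices and radius $O(\log k)$. Sprinkling is usually used to join such pieces by very short paths, as in \cite{AKS,DEKK,DKKM}. Crossing a piece then buys only a few steps in the host.

Here we join the pieces by sprinkled paths of length $r=\Theta(\log k)$. Such a path costs a factor exponential in $r$, which the size of the pieces can pay for, and crossing a piece now buys $r$ steps of the random walk. The outcome is one inequality, Proposition~\ref{key}(c): a walk of $r$ steps rarely jumps over a layer of width $O(r)$ around a ball of $G_p$.

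The rest is deterministic. For transitive hosts we average over automorphisms, in the spirit of \cite{BSz,CSC}. For general hosts we use Chebyshev polynomials, as Chung, Faber and Manteuffel \cite{CFM} did to bound the diameter of a fixed graph.

\subsection{Applications and Tightness}

The bounds have the right order for several standard families. The permutahedron of degree $d$ is the Cayley graph of $S_{d+1}$ generated by the adjacent transpositions.

\begin{corollary}\label{apps}
Fix $c>1$. Each of the following holds \whp.
\begin{enumerate}[(1)]
\item If $G$ is a Cartesian product of connected regular graphs of bounded order and $p=c/d$, then $\diam(L_1)=\Theta(d)$.
\item If $G$ is the permutahedron of degree $d$ and $p=c/d$, then $\diam(L_1)=\Theta(d^2)$.
\item If $G$ is vertex-transitive of fixed degree $d$ and girth $\Omega(\log n)$, and $p>1/(d-1)$ is fixed, then $\dist_{G_p}(x,y)=O(\dist_G(x,y)+\log n)$ for all $x,y\in V(L_1)$, and $\diam(L_1)=\Theta(\diam G)$.
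\end{enumerate}
\end{corollary}

The hypercube case of (1) is the diameter theorem of \cite{ADLZ}. When the degree grows, $\rho$ cannot be replaced by the graph distance, even for very symmetric hosts.

\begin{corollary}\label{tensor}
For odd $t\to\infty$, let $G$ be the Cayley graph of $\mathbb Z_t^t$ with generating set $\{-1,1\}^t$, and let $p=c/d$ with $c>1$ fixed. Then $\diam G+\log n=O(t\log t)$, but \whp\ $\diam(L_1)=\Omega(t^{3/2})$.
\end{corollary}

\subsection{Structure of the Paper}

Section~\ref{pre} collects tools and the lower bounds. Section~\ref{growth} proves the main inequality. Theorems~\ref{qi} and~\ref{sum} are proved in Section~\ref{trans}, Theorem~\ref{spec} in Section~\ref{general}, and the corollaries in Section~\ref{concrete}. Section~\ref{disc} describes what remains open.

\section{Preliminaries}\label{pre}

We write $U^c=V\setminus U$, and $e(U,U^c)$ counts the edges of $G$ leaving $U$. Without a subscript, $\dist$ is distance in $G_p$. Closed balls are denoted by $B_H(x,s)$ in a graph $H$ and by $B_\rho(x,s)$ in the walk metric. We put $P^t(A,A')=\sum_{x\in A,\,y\in A'}P^t(x,y)$. Logarithms are natural unless a base is shown, and $n$ is always large. In Sections~\ref{pre}--\ref{general}, implicit constants depend only on $\epsilon$ and $b$, and also on $\alpha$ in the proof of Theorem~\ref{qi}.

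Applying $\SC(k)$, with $k\ge1$, to $V$, to a single vertex, and to a general set gives
\begin{equation}\label{basic}
k<n,\qquad p\ge\frac1{2d},\qquad e(U,U^c)\ge\frac\epsilon b\,d|U|\quad\text{for }|U|\le k .
\end{equation}

\subsection{Standard Probabilistic Tools}

\begin{claim}[Janson's inequality {\cite[Theorem 2.18]{JLR}}]\label{janson}
Let $E_1,\dots,E_M\subseteq E$ be nonempty. Put $\nu=\sum_iq^{|E_i|}$ and $\nu'=\sum q^{|E_i\cup E_j|}$, where the second sum is over ordered pairs $(i,j)$, possibly with $i=j$, such that $E_i\cap E_j\neq\emptyset$. Then $G_q$ contains none of the $E_i$ with probability at most $\exp(-\nu^2/\nu')$.
\end{claim}

\begin{claim}\label{ville}
Let $X_t$ count the successes among the first $t$ of a sequence of independent trials with success probability $q$. Let $0<\theta<1$ and $a>0$. With probability at least $1-e^{-\theta a}$, we have $X_t\ge(1-\theta/2)qt-a$ for all $t$.
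\end{claim}

\begin{proof}
Since $1-e^{-\theta}\ge\theta(1-\theta/2)$, the process $\exp\big(\theta((1-\theta/2)qt-X_t)\big)$ is a supermartingale. Apply the maximal inequality.
\end{proof}

\subsection{Random Walk Preliminaries}

The matrix $P$ is symmetric and positive semidefinite, with diagonal $1/2$. So the spectrum of $P_U$ lies in $[0,1-\lambda(U)]$, and $0<\lambda(U)\le1/2$. We use Cheeger's inequality for the killed walk.

\begin{claim}[see \cite{LS,GMT}]\label{cheeger}
If $e(S,S^c)\ge2\phi d|S|$ for every $S\subseteq U$, where $\phi\ge0$, then $\lambda(U)\ge\phi^2/2$.
\end{claim}

The function $\rho$ is a metric, because $P^{t+t'}(x,z)\ge P^t(x,y)P^{t'}(y,z)$. By definition, $P^t(x,y)\le e^{t-\rho(x,y)}$ for all $t$. Conversely, if $\rho(x,y)\le s$, then $P^t(x,y)\ge e^{t-s}\ge e^{-s}$ for some $t\le s$. For given $x$ and $t$, at most $e^{s-t}$ vertices $y$ satisfy the first of these inequalities. Hence
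\begin{equation}\label{volume}
|B_\rho(x,s)|\le2e^s,\qquad\text{and in particular}\qquad\tau(G)\ge\log(n/2).
\end{equation}

\begin{lemma}\label{balls}
Assume $\SC(k)$ and let $2\le m\le k$. There is $s=O(\log(dm))$ such that $|B_\rho(x,s)|\ge m$ for all $x$.
\end{lemma}

\begin{proof}
Put $\lambda_0=\epsilon^2/(8b^2)$, $t=\lceil\lambda_0^{-1}\log(2m)\rceil$ and $s=t+\log(2mdt)$. Suppose that $U=B_\rho(x,s)$ has fewer than $m$ vertices. By \eqref{basic} and Claim~\ref{cheeger}, $\lambda(U)\ge\lambda_0$. The walk from $x$ therefore stays in $U$ for $t$ steps with probability at most $\sqrt m\,e^{-\lambda_0t}\le1/2$. There are at most $md$ possible exit points. So some $y\notin U$ and $1\le j\le t$ satisfy $P^j(x,y)\ge1/(2mdt)$. Then $\rho(x,y)\le s$, a contradiction.
\end{proof}

\subsection{Percolation Preliminaries}

All our lower bounds come from a first moment calculation.

\begin{lemma}\label{lower}
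\textbf{Whp} both of the following hold.
\begin{enumerate}[(a)]
\item For all $x,y\in V$, we have $\rho(x,y)\le\log(2eb)\dist(x,y)+4\log n$.
\item At most $n^{7/4}$ ordered pairs $(x,y)$ satisfy $\dist(x,y)\le\log n/(2\log b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expected number of paths of length $t$ from $x$ to $y$ in $G_p$ is at most
\[
(2pd)^tP^t(x,y)\le(2eb)^te^{-\rho(x,y)}.
\]
This is below $n^{-4}$ if $\rho(x,y)>t\log(2eb)+4\log n$. A union bound over $x$, $y$ and $t<n$ gives (a). The expected number of pairs at distance at most $t$ is at most $n\sum_{j\le t}b^j\le2nb^t$, so (b) follows from Markov's inequality.
\end{proof}

\subsection{Sprinkling Along Long Paths}

Let $p_1=(1-\epsilon/4)p$, and define $p_2$ by $(1-p_1)(1-p_2)=1-p$. We write $G_p=G_1\cup G_2$, where $G_1\sim G_{p_1}$ and $G_2\sim G_{p_2}$ are independent. By \eqref{basic}, $p_2\ge p-p_1\ge\epsilon/(8d)$. Although $G_2$ may be subcritical, it realises the transitions of the walk at a cost that is only exponential in their length.

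\begin{lemma}\label{paths}
Assume $p_2\ge\epsilon/(8d)$. Let $X,Y\subseteq V$ be disjoint, let $\ell\ge1$, and put $\mu=\sum_{t\le\ell}P^t(X,Y)$. The probability that $G_2$ has no path of length at most $\ell$ from $X$ to $Y$ is at most $\exp\big(-(\epsilon/768)^\ell\mu\big)$.
\end{lemma}

\begin{proof}
By monotonicity, we may replace $p_2$ by $q=\delta/d$, where $\delta=\epsilon/8$. We may also assume $\mu>0$. Apply Claim~\ref{janson} to the family $\Pi$ of paths in $G$ of length at most $\ell$ from $X$ to $Y$.

Erasing the loops of a $t$-step trajectory from $X$ to $Y$ leaves a path $\pi\in\Pi$, whose edges the trajectory traverses in order. There are at most $2^t$ choices for the times of these traversals. Given $\pi$ and the times, the walk makes the prescribed steps with probability at most $d^{-|\pi|}$. Thus
\[
\mu\le(\ell+1)2^\ell\sum_{\pi\in\Pi}d^{-|\pi|}\le(\ell+1)(2/\delta)^\ell\,\nu .
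\]

Now fix $\pi\in\Pi$. Give its edges weight $1$ and all other edges weight $q$, and weight a walk by the product of its edge weights. The edges at any vertex have total weight at most $3$. A path in $\Pi$ that meets $\pi$ is specified by a vertex of $\pi$ and two walks from that vertex, of total length at most $\ell$. The total weight of these paths is therefore at most $(\ell+1)^33^\ell$, and so $\nu'\le(\ell+1)^33^\ell\nu$. Since $\ell+1\le2^\ell$, we get $\nu^2/\nu'\ge(\delta/96)^\ell\mu$.
\end{proof}

\section{Comparing Balls of the Giant With the Random Walk}\label{growth}

In this section we assume $\SC(k)$ with $k\ge(d\log n)^{K/2}$. This holds in each of the three theorems. Set
\[
m=\lceil96\epsilon^{-2}\log n\rceil,\qquad\gamma=\frac\epsilon{8b},\qquad R=\lceil\gamma^{-1}\log k\rceil+1,
\]
\[
D=30\Big(\frac{768}\epsilon\Big)^3,\qquad r=\Big\lfloor\frac{\log k}{8\log D}\Big\rfloor,\qquad\Delta=4R+3r .
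\]
Then $R$, $r$ and $\Delta$ are all $\Theta(\log k)$, we have $r\ge2$, and $6^r\le D^r\le k^{1/8}$. For $A,A'\subseteq V$, define
\[
\Phi(A,A')=\sum_{t=0}^rP^t(A,A').
\]

\begin{proposition}\label{key}
\textbf{Whp} there are a set $Z\subseteq V$ of \emph{centres} and a map $\sigma:V\to Z$, fixing each centre, with the following properties.
\begin{enumerate}[(a)]
\item For every $z\in V$ there is a vertex $w$ with $\rho(z,w)\le r$ and $\dist(w,\sigma(z))\le\Delta$.
\item Every vertex in a component of $G_p$ of size at least $m$ is within distance $m+\Delta$ of a centre. The components that contain centres have $\Omega(n)$ vertices in total.
\item For $u\in Z$ and $i\ge0$, let $A_i(u)=\{z\in V:\dist(u,\sigma(z))\le i\Delta\}$. Then
\[
\Phi\big(A_i(u),A_{i+1}(u)^c\big)\le k^{-1/4}|A_{i+1}(u)| .
\]
\end{enumerate}
\end{proposition}

Call a vertex $v$ \emph{fast} if $|B_{G_1}(v,R)|\ge\sqrt k$. We first show that fast vertices are everywhere, by counting the queries of an exploration as in \cite{BS,KS}.

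\begin{lemma}\label{fast}
Each of the following holds with probability at least $1-n^{-3}$.
\begin{enumerate}[(a)]
\item A given set of $m$ vertices contains a fast vertex.
\item A given vertex $v$ either lies in a component of $G_p$ of size less than $m$, or is within distance $m$ of a fast vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $G_2$. We explore $G_1$ in rounds, keeping a discovered set $S$ and a frontier $F\subseteq S$. Initially both equal the given set in (a), and both equal $\{v\}$ in (b).

In a round, we go through the vertices $x\in F$. One at a time, we query each edge $xy$ with $y$ currently outside $S$, and add $y$ to $S$ if $xy\in G_1$. At the end of the round, $F$ is replaced by the set of vertices added during the round. If this set is empty, we \emph{restart}: we add to $S$ and to $F$ one vertex outside $S$ that has a $G_2$-neighbour in $S$. If there is no such vertex, we stop.

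No edge is queried twice, so the answers are independent trials with success probability $p_1$. Put $\kappa=(1-\epsilon/8)p_1$. By Claim~\ref{ville} with $\theta=\epsilon/4$ and $a=\epsilon m/8$, with probability at least $1-n^{-3}$ the numbers $q$ of queries and $X$ of successes always satisfy $X\ge\kappa q-\epsilon m/8$. Assume this holds.

At the end of a round, every edge from $S\setminus F$ to $S^c$ has been queried and has failed. Hence $q\ge e(S,S^c)-d|F|+X$. Using $X\le|S|$ and $\kappa\le1$, we obtain
\[
\kappa d|F|\ge\kappa\big(e(S,S^c)+|S|\big)-|S|-\epsilon m/8 .
\]
If $|S|\le k$, the first term on the right is at least $(1-\epsilon/8)(1-\epsilon/4)(1+\epsilon)|S|\ge(1+\epsilon/4)|S|$. Since $\kappa d\le b$, it follows that
\begin{equation}\label{frontier}
|F|\ge\gamma|S|\quad\text{at the end of every round at which }m\le|S|\le k .
\end{equation}

Suppose that some round ends with $|S|\ge m$. Let $S_0$ and $F_0$ be the two sets at the start of the first such round, so $|F_0|\le|S_0|\le m$. By \eqref{frontier}, until $|S|$ exceeds $k$ there is no further restart, and each round multiplies $|S|$ by at least $e^\gamma$. Thus $|S|>k$ within $R$ rounds. All vertices added in these rounds are within $G_1$-distance $R$ of $F_0$. As $(k-m)/m\ge\sqrt k$, some vertex of $F_0$ is fast.

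In (a), $F_0$ is the given set. In (b), $S$ is always connected in $G_p$, and the process stops only when $S$ is the whole component of $v$. If that component has at least $m$ vertices, then $S_0$ exists. It is connected, has at most $m$ vertices, and contains both $v$ and a fast vertex.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
For $K$ large, Lemma~\ref{balls} gives $|B_\rho(z,r)|\ge m$ for every $z$. By Lemma~\ref{fast} and a union bound, \whp\ each of these balls contains a fast vertex, and Lemma~\ref{fast}(b) holds for all $v$.

Choose a constant $\beta\in(0,1)$ with $\binom{2m}{\lfloor\beta m\rfloor}\le n$. If a set of $2m$ vertices has fewer than $\beta m$ fast vertices, then deleting some $\lfloor\beta m\rfloor$ of its vertices leaves at least $m$ vertices, none of them fast. This has probability at most $n^{-2}$. Applying this to $\lfloor n/2m\rfloor$ disjoint sets shows that \whp\ there are $\Omega(n)$ fast vertices.

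\smallskip
\emph{The centres.} This construction depends only on $G_1$. Let $Z$ be a maximal set of fast vertices whose balls $B_{G_1}(\cdot,R)$ are disjoint. Let $W$ be the set of vertices within $G_1$-distance $2R$ of $Z$. By maximality, $W$ contains every fast vertex.

For $z\in W$, put $w(z)=z$ and let $\sigma(z)$ be a centre nearest to $z$ in $G_1$. For $z\notin W$, choose $w(z)\in W$ with $\rho(z,w(z))\le r$, and put $\sigma(z)=\sigma(w(z))$. Properties (a) and (b) follow. We call the sets $\sigma^{-1}(u)$ \emph{classes}. The class of $u$ contains $B_{G_1}(u,R)$, so it has at least $\sqrt k$ vertices.

\smallskip
\emph{Moving the endpoints into $W$.} Let $A$ and $A'$ be disjoint unions of classes. For each $z$, choose $t(z)\le r$ with $P^{t(z)}(z,w(z))\ge e^{-r}$. Then
\[
P^t(z,z')\le e^{2r}P^{t(z)}(w(z),z)\,P^t(z,z')\,P^{t(z')}(z',w(z')).
\]
The vertices $z$ and $w(z)$ lie in the same class. Summing over $z\in A$, $z'\in A'$ and $t\le r$ therefore gives
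\[
\Phi(A,A')\le e^{2r}\sum_{t_1,t_2,t_3\le r}P^{t_1+t_2+t_3}(A\cap W,A'\cap W)\le30^r\sum_{t\le3r}P^t(A\cap W,A'\cap W).
\]
Condition on $G_1$ and apply Lemma~\ref{paths} with $\ell=3r$. The probability that $G_2$ has no path of length at most $3r$ from $A\cap W$ to $A'\cap W$ is at most
\begin{equation}\label{nopath}
\exp\big(-D^{-r}\Phi(A,A')\big)\le\exp\big(-k^{-1/8}\Phi(A,A')\big).
\end{equation}

\emph{The union bound.} There are at most $(2n)^j$ pairs $A\subseteq B$ of unions of classes in which $B$ consists of $j\ge1$ classes. If such a pair satisfies $\Phi(A,B^c)>k^{-1/4}|B|$, then $\Phi(A,B^c)>jk^{1/4}$, and the bound \eqref{nopath} with $A'=B^c$ is at most $\exp(-jk^{1/8})$. Since $k^{1/8}\ge\log^2n$, the sum of these bounds is $o(1)$. So \whp, for every pair with $\Phi(A,B^c)>k^{-1/4}|B|$, the graph $G_2$ has a path of length at most $3r$ from $A\cap W$ to $W\setminus B$.

The sets $A=A_i(u)$ and $B=A_{i+1}(u)$ are unions of classes, and they admit no such path. Indeed, its last vertex $y$ would satisfy $\dist(u,\sigma(y))\le i\Delta+2R+3r+2R=(i+1)\Delta$, so $y\in B$. This proves (c).
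\end{proof}

From now on we assume the conclusions of Lemma~\ref{lower} and Proposition~\ref{key}. No further randomness of $G_p$ is used. We write $A_i$ for $A_i(u)$ when the centre is clear, and note that $u\in A_0$.

\begin{lemma}\label{finish}
Suppose that any two centres are within distance $T<\infty$. Then $G_p$ has a unique giant, it contains every centre, and
\[
\diam(L_1)\le T+O(\log n),\qquad\diam(L_1)=\Omega(\tau(G)).
\]
If $|A_i(u)|>n/2$ for every centre $u$, then we may take $T=2i\Delta$.
\end{lemma}

\begin{proof}
The uniqueness and the upper bound follow from Proposition~\ref{key}(b). Since $L_1$ has linear size, Lemma~\ref{lower}(b) gives $\diam(L_1)=\Omega(\log n)$. By Proposition~\ref{key}(a), every vertex is within $\rho$-distance $r$ of $L_1$. Lemma~\ref{lower}(a) then gives $\tau(G)\le2r+O(\diam(L_1)+\log n)=O(\diam(L_1))$. Finally, if $z\in A_i(u)\cap A_i(u')$, then both $u$ and $u'$ are within distance $i\Delta$ of $\sigma(z)$.
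\end{proof}

\section{Transitive Hosts --- Proof of Theorems~\ref{qi} and~\ref{sum}}\label{trans}

In this section $G$ is vertex-transitive. Write $\vol(s)=|B_\rho(x,s)|$, which does not depend on $x$, and put $L(s)=4\lceil s/r\rceil$ for $s>0$. The first lemma shows that a route of $\rho$-length $s$ can be cut into $L(s)$ links that avoid any family of unlikely transitions.

\begin{lemma}\label{chain}
Suppose that some ordered pairs of vertices are declared \emph{bad}, in such a way that for every $x$,
\begin{equation}\label{rare}
\sum_{t=0}^r\ \sum_{y:\,(x,y)\text{ bad}}P^t(x,y)\le k^{-1/8}.
\end{equation}
If $\rho(x,y)\le s$, then there is a sequence $x=x_0,x_1,\dots,x_{L(s)}=y$ in which no pair $(x_j,x_{j+1})$ is bad.
\end{lemma}

\begin{proof}
Since $1/(2d)>k^{-1/8}$, no pair of equal or adjacent vertices is bad. Put $J=\lceil s/r\rceil$, and choose $t\le s$ with $P^t(x,y)\ge e^{-s}$.

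Run the walk $(X_j)$ from $x$. Let $T_0=0$, and let $T_{l+1}$ be the first time $j>T_l$ at which either $(X_{T_l},X_j)$ is bad or $j=T_l+r$. By \eqref{rare}, given the past, $T_{l+1}-T_l<r$ has probability at most $k^{-1/8}$. If $T_{2J}<t$, then at least $J$ of the first $2J$ increments are smaller than $r$. Hence
\[
\mathbb P(T_{2J}<t)\le4^Jk^{-J/8}\le(4\cdot6^{-r})^J<e^{-rJ}\le P^t(x,y).
\]
So some trajectory has $X_t=y$ and $T_{2J}\ge t$.

Put $t_l=\min\{T_l,t\}$. When $t_{l+1}>t_l$, the pair $(X_{t_l},X_{t_{l+1}-1})$ is not bad, by the choice of $T_{l+1}$. Neither is $(X_{t_{l+1}-1},X_{t_{l+1}})$, which is a single step. This gives at most $4J$ links from $x$ to $y$. Repeat $y$ to obtain exactly $4J$.
\end{proof}

\begin{lemma}\label{move}
Fix a centre, $i\ge0$ and $s>0$, and put $L=L(s)$.
\begin{enumerate}[(a)]
\item At most $L^2k^{-1/8}|A_{i+L}|\vol(s)$ pairs $(z,z')\in A_i\times A_{i+L}^c$ satisfy $\rho(z,z')\le s$.
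\item If $L\le k^{1/64}$, then $|A_{i+L}|\ge\min\big\{k^{1/16}|A_i|,\ \tfrac34\vol(s)\big\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a uniformly random automorphism of $G$, and put $N_{xy}(A,A')=n\,\mathbb P(gx\in A,\ gy\in A')$. Since $gx$ is uniform, every automorphism-invariant function $f$ on $V\times V$ satisfies, for each $x$,
\begin{equation}\label{average}
\sum_yf(x,y)N_{xy}(A,A')=\sum_{z\in A,\ z'\in A'}f(z,z').
\end{equation}
Define $h(x,y)=\sum_{j=0}^{L-1}N_{xy}(A_{i+j},A_{i+j+1}^c)$. By \eqref{average} with $f=\sum_{t\le r}P^t$, and by Proposition~\ref{key}(c),
\[
\sum_{t=0}^r\sum_yP^t(x,y)h(x,y)\le Lk^{-1/4}|A_{i+L}| .
\]
Declare $(x,y)$ bad if $h(x,y)>Lk^{-1/8}|A_{i+L}|$. Then \eqref{rare} holds.

Let $\rho(x,y)\le s$, and take the sequence $x_0,\dots,x_L$ from Lemma~\ref{chain}. If $gx\in A_i$ and $gy\notin A_{i+L}$, then $gx_j\in A_{i+j}$ and $gx_{j+1}\notin A_{i+j+1}$ for some $j<L$. Therefore
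\[
N_{xy}(A_i,A_{i+L}^c)\le\sum_{j=0}^{L-1}h(x_j,x_{j+1})\le L^2k^{-1/8}|A_{i+L}| .
\]
Summing over $y\in B_\rho(x,s)$ and using \eqref{average} again gives (a).

For (b), suppose that $|A_{i+L}|<k^{1/16}|A_i|$. The bound in (a) is then at most $k^{-1/32}|A_i|\vol(s)\le|A_i|\vol(s)/4$. So for some $z\in A_i$, at least three quarters of $B_\rho(z,s)$ lies in $A_{i+L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sum}]
Let $J=\lceil\log n/\log k\rceil$ and $s_j=\tau(k^j)$. By \eqref{volume}, $s_j\ge\log(k/2)\ge r$ for $j\ge1$. Hence $L(s_j)\le8s_j/r\le8\tau(G)\le k^{1/64}$.

Put $i_j=16\sum_{l=1}^jL(s_l)$. We claim that $|A_{i_j}|\ge\frac34\min\{k^j,n\}$ for every centre. This is clear for $j=0$. Sixteen applications of Lemma~\ref{move}(b) with $s=s_j$ take it from $j-1$ to $j$. In particular $|A_{i_J}|>n/2$.

Now $i_J\Delta=O(\sum_{j\le J}s_j)$, and this sum is at least $\tau(G)\ge\log(n/2)$. Lemma~\ref{finish} completes the proof.
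\end{proof}

\begin{proof}[Proof of Theorem~\ref{qi}]
Here $k=n^\alpha$, so $r$ and $\Delta$ are $\Theta(\log n)$. By Proposition~\ref{key}(a) and Lemma~\ref{lower}(a),
\begin{equation}\label{contain}
\rho(z,\sigma(z))=O(\log n)\ \text{ for all }z,\qquad\rho(u,z)=O((i+1)\log n)\ \text{ for all }z\in A_i(u).
\end{equation}
We first treat nearby centres. The idea is to find a scale at which $\rho$-balls grow slowly. At that scale, the sets around the two centres fill too much of a common ball to avoid each other.

\begin{claim}\label{local}
Fix a constant $C_0\ge1$. If two centres satisfy $\rho(u,u')\le C_0\log n$, then $\dist(u,u')=O(\log n)$, where the implicit constant may also depend on $C_0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{local}]
Put $M=\lceil32/\alpha\rceil$. For $C_0\log n\le s\le\log^2n$, let $i=ML(s)=O(s/\log n)$. Since $k^{M/16}\ge n$, applying Lemma~\ref{move}(b) $M$ times gives
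\[
|A_i(u)|\ge\tfrac34\vol(s)\qquad\text{and}\qquad|A_i(u')|\ge\tfrac34\vol(s).
\]
By \eqref{contain}, there is a constant $C_1\ge1$ such that $\rho(z,z')\le C_1s$ for all $z\in A_i(u)$ and $z'\in A_i(u')$. Put $L=L(C_1s)$. Again by \eqref{contain}, there is a constant $C_2\ge C_1$ such that $A_{i+L}(u)\subseteq B_\rho(u,C_2s)$. Neither constant depends on $s$.

Consider the scales $s=C_2^jC_0\log n$ for $0\le j<M$. The product of the ratios $\vol(C_2s)/\vol(s)$ over these scales is at most $n\le k^{M/32}$. So one of them satisfies $\vol(C_2s)\le k^{1/32}\vol(s)$. Fix this $s$, and note that $i$ and $L$ are then bounded.

If $A_i(u')$ were disjoint from $A_{i+L}(u)$, then Lemma~\ref{move}(a) at radius $C_1s$ would give
\[
\tfrac9{16}\vol(s)^2\le|A_i(u)|\,|A_i(u')|\le L^2k^{-1/8}\vol(C_2s)^2\le L^2k^{-1/16}\vol(s)^2,
\]
which is false for large $n$. The two sets therefore meet, and $\dist(u,u')\le(2i+L)\Delta=O(\log n)$.
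\end{proof}

Now declare $(x,y)$ bad if $\rho(x,y)>3\log n$. The left side of \eqref{rare} is at most $n(r+1)e^{r-3\log n}\le k^{1/8}n^{-2}\le k^{-1/8}$. By Lemma~\ref{chain}, any two centres $u,u'$ are joined by a sequence $x_0,\dots,x_L$ with $L=O(\rho(u,u')/\log n+1)$ and $\rho(x_j,x_{j+1})\le3\log n$.

By \eqref{contain}, consecutive centres $\sigma(x_j)$ and $\sigma(x_{j+1})$ are at $\rho$-distance $O(\log n)$. Applying Claim~\ref{local} to each such pair gives
\begin{equation}\label{centres}
\dist(u,u')=O(\rho(u,u')+\log n).
\end{equation}
Lemma~\ref{finish} and \eqref{volume} now show that the giant is unique and has diameter $\Theta(\tau(G))$.

Finally, by Proposition~\ref{key}(b), every vertex of $L_1$ is within distance $O(\log n)$ of a centre. By Lemma~\ref{lower}(a), it is also within $\rho$-distance $O(\log n)$ of that centre. So \eqref{centres} extends to all pairs in $L_1$. The reverse inequality is Lemma~\ref{lower}(a).
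\end{proof}

\section{General Regular Hosts --- Proof of Theorem~\ref{spec}}\label{general}

Write $\cI=\cI(G)$ and take $k=(d\,\cI)^K$. Fix a centre. Each layer $A_{i+1}\setminus A_i$ is comparable to $r$ steps of the walk, so we test the sets $A_i$ against a polynomial of degree $r$ in the killed walk. The Chebyshev polynomial produces the square root in $\cI$. Its coefficients are exponentially large, but the factor $k^{-1/4}$ in Proposition~\ref{key}(c) absorbs them.

\begin{lemma}\label{cheb}
Let $v=2^{-j}n$ with $1\le j\le\log_2n$. Put $x=r\sqrt{\Lambda(v)}$ and $L=\lceil4+4/x\rceil$. For every $i\ge0$, either $|A_{i+L}|>v$ or $|A_{i+L}|\ge e^{1+x}|A_i|$.
\end{lemma}

\begin{proof}
Let $B=A_{i+L}$ and $\lambda=\Lambda(v)$, and assume $|B|\le v$. Then the spectrum of $P_B$ lies in $[0,1-\lambda]$. Also $L\le5+4\cI\le k^{1/24}$.

Let $T_r$ be the Chebyshev polynomial, so that $|T_r|\le1$ on $[-1,1]$ and $T_r(\cosh y)=\cosh(ry)$. By the recurrence $T_{r+1}(y)=2yT_r(y)-T_{r-1}(y)$, the absolute values of its coefficients sum to at most $3^r$. Define
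\[
Q=T_r\Big(\frac{P_B}{1-\lambda}\Big)=\sum_{t=0}^ra_tP_B^t,\qquad\beta=\sum_{t=0}^ra_t=T_r\Big(\frac1{1-\lambda}\Big).
\]
The matrix $Q$ is symmetric, with operator norm at most $1$. Since $\lambda\le1/2$, we have $\sum_t|a_t|\le6^r\le k^{1/8}$. Since $1/(1-\lambda)\ge1+\lambda\ge\cosh\sqrt\lambda$, we have $\beta\ge\cosh x$.

Partition $B$ into $Y_0=A_i$ and $Y_l=A_{i+l}\setminus A_{i+l-1}$ for $1\le l\le L$. Let $\psi=1-l/L$ on $Y_l$. Using counting measure on $B$, the symmetry of $Q$ gives
\begin{equation}\label{identity}
\|\psi\|^2\ge\langle\psi,Q\psi\rangle=\sum_{z\in B}\psi(z)^2(Q\one)(z)-\sum_{0\le l<l'\le L}\frac{(l'-l)^2}{L^2}\langle\one_{Y_l},Q\one_{Y_{l'}}\rangle .
\end{equation}
We bound the right side in three parts.

For $t\le r$, the quantity $1-(P_B^t\one)(z)$ is the probability that the walk from $z$ leaves $B$ within $t$ steps. It is at most $\Phi(\{z\},B^c)$. Hence $|(Q\one)(z)-\beta|\le k^{1/8}\Phi(\{z\},B^c)$. As $0\le\psi\le\one_{A_{i+L-1}}$, Proposition~\ref{key}(c) shows that the first sum in \eqref{identity} is at least $\beta\|\psi\|^2-k^{-1/8}|B|$.

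In the second sum, the terms with $l'=l+1$ are controlled by the norm of $Q$. They contribute at most
\[
L^{-2}\sum_l\sqrt{|Y_l||Y_{l+1}|}\le L^{-2}|B|.
\]
For each $l\le L-2$, the terms with $l'\ge l+2$ contribute at most $k^{1/8}\Phi(A_{i+l},A_{i+l+1}^c)\le k^{-1/8}|B|$.

Combining these bounds and using $L^3\le k^{1/8}$, we obtain
\[
(\cosh x-1)|A_i|\le(\beta-1)\|\psi\|^2\le\big(L^{-2}+Lk^{-1/8}\big)|B|\le2L^{-2}|B| .
\]
Thus $|B|\ge L^2\sinh^2(x/2)|A_i|$. Finally,
\[
\sinh(x/2)=\tfrac12e^{x/2}(1-e^{-x})\ge\frac{x\,e^{x/2}}{2(1+x)}\qquad\text{and}\qquad L\ge\frac{4(1+x)}x,
\]
so $|B|\ge4e^x|A_i|\ge e^{1+x}|A_i|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spec}]
For an integer $h\ge0$, let $I_h$ be the set of indices $1\le j\le\log_2n$ with $2^h\le\Lambda(2^{-j}n)^{-1/2}<2^{h+1}$, and put $n_h=|I_h|$. Since $\Lambda$ is monotone, the nonempty sets $I_h$ are intervals, and they partition the indices. Moreover, $\sum_hn_h2^h\le\cI$.

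We process these intervals from the largest indices to the smallest. On reaching $I_h=[j_1,j_2]$, we have an index $i$ with $|A_i|>2^{-j_2-1}n$. For the first interval, $i=0$ has this property.

Apply Lemma~\ref{cheb} repeatedly with $v=2^{-j_1}n$, so that $x\ge2^{-h-1}r$. We need to gain a factor $2^{n_h}$. After at most $1+n_h/(1+x)$ applications, the current set therefore has more than $2^{-j_1}n$ vertices, as the next interval requires. Each application increases $i$ by $L\le5(1+x)/x$, so the total increase for $I_h$ is at most
\[
5+\frac{5(1+n_h)}x\le5+\frac{20\,n_h2^h}r .
\]

At most $1+\log_2r$ values of $h$ satisfy $2^h\le r$. For every other nonempty $I_h$, the second term above exceeds the first. We thus reach $|A_i|>n/2$ with $i=O(\log r+\cI/r)$, uniformly over centres. Since $r=O(\log d+\log\cI)$,
\[
i\Delta=O(\cI+r\log r)=O(\cI+\log d\log\log d).
\]
As $\cI\ge\log n$, the theorem follows from Lemma~\ref{finish}.
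\end{proof}

\section{Concrete Hosts --- Proof of the Corollaries}\label{concrete}

Let $\mathbb E$ and $\Ent$ refer to the uniform measure on $V$. The log-Sobolev constant $\cls$ is the largest number such that $\mathbb E[f(I-P)f]\ge\cls\Ent(f^2)$ for all $f$. If $f$ is supported on $U$, then Jensen's inequality gives $\Ent(f^2)\ge\log(n/|U|)\,\mathbb Ef^2$. Hence $\Lambda(2^{-j}n)\ge j\cls\log2$, as observed in \cite{GMT}. Summing over $j$ gives
\begin{equation}\label{lsi}
\cI(G)=O\Big(\sqrt{\log n/\cls}\Big).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{questions}]
By (P1) and Claim~\ref{cheeger}, $\Lambda(n/2)=\Omega(d^{-2})$. So $\cI(G)=O(d\log n)$, and Theorem~\ref{spec} applies. Both upper bounds follow from \eqref{lsi}, and the lower bound follows from \eqref{volume}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{apps}]
(1) Suppose that each base graph has between $2$ and $M$ vertices. Then $\log n=\Theta(d)$. There are finitely many possible base graphs, so they all satisfy
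\[
\Ent(f^2)\le C\,\mathbb E_x\sum_{y\sim x}(f(x)-f(y))^2
\]
with one constant $C=C(M)$. This inequality passes to Cartesian products with the same constant \cite{DSC}. Thus $\cls=\Omega(1/d)$, and $\cI(G)=O(d)$ by \eqref{lsi}.

By \cite[Theorem 1]{DEKK}, $e(U,U^c)\ge(d-(M-1)\log_2|U|)|U|$. So for a suitable $\epsilon=\epsilon(c)$, the condition $\SC(k)$ holds for every $k=d^{O(1)}$. Apply Theorem~\ref{spec} and \eqref{volume}.

\smallskip
(2) By \cite[Proposition 1.8]{CDE}, $e(U,U^c)\ge(d-\log_2|U|)|U|$ for $|U|\le2^d$. Hence $\SC(k)$ holds with $k=2^{\delta d}$, for suitable constants $\delta,\epsilon>0$ depending on $c$. Since $\diam G=\binom{d+1}2$, we have $\tau(G)=\Omega(d^2)$ and $\tau(G)=O(d^2\log d)$. So Theorem~\ref{sum} applies, and it remains to estimate $\tau(v)$.

The walk performs a given set of $j\le d$ disjoint adjacent transpositions in $j$ steps with probability at least $j!(2d)^{-j}\ge(j/2ed)^j\ge e^{-2d}$. Such a parallel move therefore has $\rho$-length at most $3d$.

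Put $N=d+1$, and split the $N$ positions into $l$ consecutive blocks of sizes $a_1,\dots,a_l\le\lceil N/l\rceil$. Odd--even transposition sort \cite[Section 5.3.4]{Knuth} realises every permutation that preserves the blocks in at most $\lceil N/l\rceil$ parallel moves. By convexity, the number of these permutations is
\[
\prod_ia_i!\ge\prod_i(a_i/e)^{a_i}\ge\Big(\frac N{el}\Big)^N.
\]
For $1\le v\le n$, take $l=\lfloor N/(ev^{1/N})\rfloor$. If this is zero, take $l=1$, which covers all of $S_N$. In both cases $\tau(v)=O(d\,v^{1/N})$.

Since $k^{1/N}\ge2^{\delta/2}$, the sum in Theorem~\ref{sum} is dominated by a geometric series. It is $O\big(d\,(kn)^{1/N}\big)=O(d^2)$.

\smallskip
(3) A graph with average degree $\bar d\ge2$ and girth $g$ has at least $(\bar d-1)^{\lfloor(g-1)/2\rfloor}$ vertices \cite{AHL}. So for every $\delta>0$ there is $\alpha>0$ such that sets of at most $n^\alpha$ vertices induce average degree at most $2+\delta$. These sets satisfy $e(U,U^c)+|U|\ge(d-1-\delta)|U|$. For small enough $\delta$ and $\epsilon$, this gives $\SC(n^\alpha)$. Apply Theorem~\ref{qi} with $b=d$, and recall that $\rho=\Theta(\dist_G)$.
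\end{proof}

\begin{proof}[Proof of Corollary~\ref{tensor}]
Here $n=t^t$ and $d=2^t=n^{o(1)}$. Let $P_0=2P-I$ be the non-lazy walk, whose coordinates are independent. After $t-1$ steps, the $t$ possible displacements of a coordinate are distinct modulo $t$, and each has probability at most $(t-1)^{-1/2}$. It follows that $\diam G\le t-1$, and that every entry of $P_0^{t-1}$ is at most $(t-1)^{-t/2}$.

Since $t-1$ is even, Jensen's inequality for the spectral measure of $\one_U$ gives
\[
\Big(\frac{P_0(U,U)}{|U|}\Big)^{t-1}\le\frac{P_0^{t-1}(U,U)}{|U|}\le|U|(t-1)^{-t/2}.
\]
For $|U|\le n^{1/3}$, this yields $P_0(U,U)=O(t^{-1/6})|U|$. So $\SC(n^{1/3})$ holds for a suitable $\epsilon$, and Theorem~\ref{qi} applies.

Let $y$ be the vertex with all coordinates equal to $(t-1)/2$. Condition on the number of non-lazy steps and apply Hoeffding's inequality in each coordinate. This gives $P^s(0,y)\le2^t\exp(-t(t-1)^2/(8s))$ for every $s\ge1$. Hence $\tau(G)\ge\rho(0,y)=\Omega(t^{3/2})$.
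\end{proof}

\section{Discussion}\label{disc}

Theorem~\ref{qi} determines the geometry of the giant above the scale $\log n$, for transitive hosts that expand up to a power of $n$. For general regular hosts, Theorem~\ref{spec} gives sufficient conditions and not a characterisation. It also asks for expansion up to a power of $d\log n$ under (P1), whereas Theorem~\ref{old} needs it only up to $Cd\log n$.

When $k=n^{o(1)}$, the two bounds in Theorem~\ref{sum} may differ by a factor of order $\log n/\log k$. The loss arises because Lemma~\ref{move}(b) must be restarted whenever the ball grows by a power of $k$. I do not know whether this loss is real.

\begin{question}
Let $G$ be vertex-transitive, and assume only $\SC((d\log n)^K)$. Is it true that \whp\ $\diam(L_1)=O(\tau(G))$?
\end{question}

For bounded degree, one may also try to remove the expansion assumption altogether.

\begin{question}
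Let $G$ be vertex-transitive with bounded degree and diameter $O(\log n)$. Suppose that $G_{p-\epsilon}$ has a component of linear size \whp. Does the giant of $G_p$ have diameter $O(\log n)$ \whp?
\end{question}

\end{document}
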